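\documentclass[10pt,journal,letterpaper,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\rR}{\mathbb{R}}
\newcommand{\eE}{\mathbb{E}}
\newcommand{\Lone}{\mathcal{L}^1}
\newcommand{\Om}{\Omega(\mathbf{u})}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\done}{\hspace*{\fill}$\blacksquare$\par\smallskip}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}

\begin{document}

\title{A short proof of the existence and exponential form of the
maxent distribution under moment inequality constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The theorems of Ishwar and Moulin on the existence and form of the
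maximum entropy (maxent) density under finitely many moment
inequalities are given a short, self--contained proof. The exponential
form is obtained from one weighted least--squares fit of the
log--density by the active moment functions. The fitted coefficients
are the multipliers, and a nonzero residual would give an explicit
feasible density of larger entropy. Lagrange duality, the Hahn--Banach
theorem, and differentiation under the integral sign are not needed,
and the strict feasibility hypothesis is dropped. Existence, for
supports of finite or infinite volume, follows from two scalar
inequalities and Fatou's lemma.
\end{abstract}

\section{Introduction}

Suppose that all one knows about a probability density on $\rR^d$ is a
finite list of upper bounds on generalized moments. The maxent
principle selects the density of largest differential entropy that
obeys these bounds. A formal calculation suggests that this density is
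the exponential of a linear combination of the moment functions. The
calculation is not a proof: the supremum need not be attained, a
maximizer may vanish on part of the space, and entropy is not even
continuous on $\Lone$.

Ishwar and Moulin \cite{IM} gave a rigorous treatment that allows
supports of infinite volume. They showed that a maximizer exists when
one constraint is ``stabilizing,'' and that it is exponential with
nonnegative multipliers. Their proof of the exponential form has four
stages. Lagrange duality supplies the multipliers, under the assumption
that some density meets all the bounds strictly. The Lagrangian is
differentiated along every bounded multiplicative perturbation, using
monotone convergence. The Hahn--Banach theorem and the duality of
$\Lone$ and $\mathcal{L}^\infty$ turn the result into a pointwise
formula. Finally, the joint lower semicontinuity of cross--entropy
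identifies the support. Their existence proofs use this semicontinuity
again, together with Tops{\o}e's theorem on the convergence of
maximizing sequences \cite{topsoe}.

The closest earlier arguments are Csisz\'ar's for the minimum
cross--entropy problem, with equality constraints in \cite{cs75} and
inequality constraints in \cite{cs84}. There a first--order condition
and a separation argument in $\Lone$ place the log--density in the
closed span, or closed cone, of the moment functions. Later work relies
mostly on convex duality. Csisz\'ar and Mat\'u\v{s} \cite{CM} treat
general integral functionals under equality constraints, and avoid the
primal constraint qualification through a theory of conic cores. Tabri
\cite{tabri} treats infinitely many inequalities by Fenchel duality,
assuming a reference probability measure and strict feasibility. The
elementary accounts \cite{dymetman,strimmer} show that an exponential
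distribution with the right moments is optimal, which is the converse
direction. The existence result in \cite{dymetman} assumes a discrete
space, an everywhere finite partition function, and an interior moment
vector.

We replace the first three stages of \cite{IM} by one projection in a
finite--dimensional Euclidean space. Given a feasible density $p$ of
finite entropy, fit $-\ln p$ by a constant plus a nonnegative
combination of the active moment functions, using least squares with a
weight $w$. If $r$ is the residual, then $p(1+\theta wr)$ is feasible
for small $\theta>0$, and its entropy exceeds that of $p$ by at least
$\theta(1-\theta)\|r\|^2$. So $r=0$ at a maximizer. The weight is
chosen so that the fit needs no second moments and $wr$ is bounded.
Thus one explicit perturbation does the work of separation in $\Lone$.
The only geometric input is that a finitely generated cone is closed,
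which a separation argument also needs in order to pass from the closed
cone to actual multipliers.

Several ingredients are borrowed. Bounded multiplicative perturbations,
and mixing to control the support, are used in \cite{cs75,IM}. The
residual of a nonnegative least--squares problem is a known route to
Farkas' lemma; see Dax \cite{dax}. We have not seen the weighted fit
applied to the maxent problem. Our existence proof keeps the midpoint
idea of \cite{cs75,topsoe} and the small--parameter limit of \cite{IM}.
It is simpler in that it works with pointwise inequalities, so that
neither of the theorems imported in \cite{IM} is required, and it
covers finite and infinite volume at once.

Section~\ref{sec:background} fixes notation and
Section~\ref{sec:main} states the results. The appendices contain all
the proofs, which assume only elementary convexity and Lebesgue
integration.

\section{Background and problem statement}\label{sec:background}

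{\bf Notation:} Sets and functions are Lebesgue measurable, and
relations between them hold almost everywhere (a.e.). The volume of $S$
is $|S|$ and its indicator is $\mathbf{1}_S$. For a probability density
function (pdf) $\pi$ on $\rR^d$, put
$\mathrm{supp}(\pi):=\{\pi>0\}$, $\eE_\pi[f]:=\int f\pi$, and
\[
h(\pi):=\int\eta(\pi),\qquad \eta(t):=-t\ln t,\quad \eta(0):=0 .
\]
An integral exists, possibly with an infinite value, if the positive or
the negative part of its integrand is integrable. Conditions such as
$h(\pi)>-\infty$ or $\eE_\pi[f]\le u$ include the existence of the
integral. We set $0\cdot(\pm\infty):=0$.

Fix $S\subseteq\rR^d$ with $0<|S|\le\infty$, a finite index set
$\Gamma$, moment functions $\phi_\gamma:\rR^d\to\rR$, and bounds
$u_\gamma\in\rR$. The feasible pdfs form the convex set
\begin{equation}
\begin{split}
\Om:=\{\text{pdf }\pi:\ &\mathrm{supp}(\pi)\subseteq S,\\
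&\eE_\pi[\phi_\gamma]\le u_\gamma\text{ for all }\gamma\in\Gamma\}.
\end{split}
\end{equation}
A moment is allowed to equal $-\infty$.

\begin{definition}[Maxent pdf]
For a convex set $F$ of pdfs, let $h(F)$ be the supremum of $h(\pi)$
over the members of $F$ whose entropy exists. A maxent pdf of $F$ is a
member with entropy $h(F)>-\infty$.
\end{definition}

The problem is to decide when $\Om$ has a maxent pdf and to find its
form.

\section{Existence and characterization theorems}\label{sec:main}

The first result, proved in Appendix~\ref{app:char}, is Theorem~III.1
of \cite{IM} without the assumption of a strictly feasible
pdf.\footnote{Results of \cite{IM} are numbered as in the arXiv
version.}

\begin{theorem}[Characterization]\label{thm:char}
Let $\pi_{ME}$ be a maxent pdf of $\Om$ with finite entropy, and let
$S_{ME}:=\mathrm{supp}(\pi_{ME})$. Then there are reals
$\lambda_\gamma\ge0$ such that
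\begin{equation}\label{eq:form}
\pi_{ME}=\mathbf{1}_{S_{ME}}\exp\Big\{-\alpha
-\sum_{\gamma\in\Gamma}\lambda_\gamma\phi_\gamma\Big\},
\end{equation}
where $\alpha=\ln\int_{S_{ME}}\exp\{-\sum_\gamma
\lambda_\gamma\phi_\gamma\}$ is finite, and
\begin{gather}
\sum_{\gamma}\lambda_\gamma
(\eE_{\pi_{ME}}[\phi_\gamma]-u_\gamma)=0,\label{eq:slack}\\
h(\pi_{ME})=\alpha+\sum_{\gamma}\lambda_\gamma
\eE_{\pi_{ME}}[\phi_\gamma]
=\alpha+\sum_{\gamma}\lambda_\gamma u_\gamma.\label{eq:value}
\end{gather}
Moreover, $\eE_\pi[\mathbf{1}_{S\setminus S_{ME}}]=0$ for every
$\pi\in\Om$ with $h(\pi)>-\infty$.
\end{theorem}

The converse \cite[Theorem~III.2]{IM} follows from the usual Gibbs
argument, which is included in the same appendix.

\begin{theorem}[Converse]\label{thm:conv}
Let $p=\mathbf{1}_T\exp\{-\alpha-\sum_\gamma\lambda_\gamma
\phi_\gamma\}$ belong to $\Om$, where $T\subseteq S$, $\alpha\in\rR$,
and $0\le\lambda_\gamma<\infty$. Suppose that
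$\sum_\gamma\lambda_\gamma(\eE_p[\phi_\gamma]-u_\gamma)=0$ and that
$\eE_\pi[\mathbf{1}_{S\setminus T}]=0$ for every $\pi\in\Om$ with
$h(\pi)>-\infty$. Then $p$ is the unique maxent pdf of $\Om$, and
$h(p)=\alpha+\sum_\gamma\lambda_\gamma\eE_p[\phi_\gamma]$ is finite.
\end{theorem}

We turn to existence. The next theorem and its corollary are proved in
Appendix~\ref{app:exist}.

\begin{definition}[Stability on $S$]
A function $\psi:\rR^d\to\rR$ is stable on $S$ if
$Z_\beta:=\int_S e^{-\beta\psi}<\infty$ for every $\beta>0$.
\end{definition}

\begin{theorem}[Existence]\label{thm:exist}
Let $F$ be a convex, $\Lone$--closed set of pdfs supported in $S$, at
least one of which has entropy greater than $-\infty$. Suppose that
there are reals $L,u$ and a function $\psi$, stable on $S$, with
$L\le\eE_\pi[\psi]\le u$ for all $\pi\in F$. Then $h(F)$ is finite and
$F$ has a unique maxent pdf.
\end{theorem}

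\begin{remark}\label{rem:both}
Closed and complete subsets of $\Lone$ are the same. The stable
functions of \cite{IM} are those stable on $\rR^d$, and they are stable
on every $S$. If $|S|<\infty$, one may take $\psi=0$ and $L=u=0$. Hence
Theorem~\ref{thm:exist} contains both existence theorems
\cite[Theorems~III.3 and III.5]{IM}.
\end{remark}

\begin{corollary}\label{cor:main}
Suppose that $\phi_\gamma\ge L$ for some $L\in\rR$ and all $\gamma$,
and that
\[
C:=\{\bx\in S:\phi_\gamma(\bx)\le u_\gamma\text{ for all }\gamma\}
\]
has nonzero volume. If $|S|<\infty$, or if some $\phi_{\gamma_0}$ is
stable on $S$, then $\Om$ has a unique maxent pdf. Its entropy is
finite and it satisfies all the conclusions of Theorem~\ref{thm:char}.
\end{corollary}

\begin{remark}
This contains \cite[Corollaries~III.4 and III.6]{IM}. The hypotheses do
not imply strict feasibility, as is seen from $S=[0,2]$ with the single
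constraint $\eE_\pi[\mathbf{1}_{(1,2]}]\le0$. Such cases lie outside
the characterization theorem of \cite{IM}, to which the proofs of those
corollaries appeal. They are covered by Theorem~\ref{thm:char}.
\end{remark}

For completeness we include the criterion for stability in
\cite[Theorem~III.7]{IM}. Appendix~\ref{app:well} condenses the
original proof.

\begin{definition}[Well--behaved function \cite{IM}]
Call $\psi:\rR^d\to\rR$ well--behaved if it is bounded on some ball
$\{\|\bx\|\le M\}$ and $\psi\ge\phi$ outside that ball, where
$\phi:\rR^d\to\rR$ is convex and tends to $+\infty$ as
$\|\bx\|\to\infty$.
\end{definition}

\begin{theorem}\label{thm:well}
Every well--behaved $\psi$ is stable on $\rR^d$. If also
$\eE_\pi[\psi]\le u<\infty$, then $h(\pi)$ exists and
$h(\pi)\le u+\ln\int e^{-\psi}$.
\end{theorem}

\appendices
\renewcommand{\theequation}{\Alph{section}.\arabic{equation}}
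\renewcommand{\thetheorem}{\Alph{section}.\arabic{theorem}}

\section{Preliminaries}

Theorem~\ref{thm:char} uses only the first of the three standard facts
below.

\begin{proposition}[Nonnegative least squares]\label{prop:ls}
Let $K$ be the set of nonnegative combinations of finitely many vectors
$v_i$ in a finite--dimensional inner product space. Every vector $y$
can be written as $y=k+r$ with $k\in K$, $\langle r,k\rangle=0$, and
$\langle r,v_i\rangle\le0$ for all $i$.
\end{proposition}

{\em Proof:} If the $v_i$ are linearly independent, then $K$ is a
linearly embedded orthant, so it is closed. Otherwise, adding a
suitable multiple of a linear relation to a nonnegative combination
makes one coefficient zero and keeps the others nonnegative. Then $K$
is a finite union of cones with fewer generators, and is closed by
induction. Let $k$ be a point of $K$ nearest to $y$, and let $r:=y-k$.
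Comparing $k$ with $(1\pm t)k$ and $k+tv_i$ for small $t>0$ gives the
claims. \done

\begin{proposition}[Gibbs inequality]
For $a\ge0$ and $s\in\rR$,
\begin{equation}\label{eq:gibbs}
\eta(a)\le as+e^{-s}-a .
\end{equation}
\end{proposition}

{\em Proof:} The case $a=0$ is clear. Otherwise put $t=e^{-s}/a$ in
$\ln t\le t-1$ and multiply by $a$. \done

\begin{proposition}[Midpoint gain]\label{prop:mid}
If the pdfs $p,\pi$ have finite entropy, then
\begin{equation}\label{eq:mid}
h\Big(\frac{p+\pi}{2}\Big)\ge\frac{h(p)+h(\pi)}{2}
+\frac{\|p-\pi\|_1^2}{16}.
\end{equation}
In particular, a convex set $F$ with finite $h(F)$ has at most one
maxent pdf.
\end{proposition}

{\em Proof:} Let $a,b\ge0$ and $a+b>0$. Since $\eta''(t)=-1/t$, the
function $\eta(t)+t^2/(2(a+b))$ is concave on $[0,a+b]$. Hence
\[
\eta\Big(\frac{a+b}{2}\Big)\ge\frac{\eta(a)+\eta(b)}{2}
+\frac{(a-b)^2}{8(a+b)} .
\]
Put $a=p$, $b=\pi$, and integrate over $\{p+\pi>0\}$. The
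Cauchy--Schwarz inequality gives
$\|p-\pi\|_1^2\le2\int(p-\pi)^2/(p+\pi)$, and \eqref{eq:mid} follows.
\done

\section{Proof of the characterization theorems}\label{app:char}

\subsubsection{Proof of Theorem~\ref{thm:char}}
Write $p:=\pi_{ME}$ and let
$A:=\{\gamma:\eE_p[\phi_\gamma]=u_\gamma\}$ index the active
constraints.

{\em The fit.} Let $V$ be the span of $1$, $\ln p$, and $\phi_\gamma$
($\gamma\in A$), regarded as functions on $S_{ME}$ modulo null sets.
All these functions are $p$--integrable. Define
\[
w:=\frac{1}{1+|\ln p|+\sum_{\gamma\in A}|\phi_\gamma|},
\qquad \langle f,g\rangle:=\eE_p[wfg].
\]
Since $0<w\le1$ and $wf$ is bounded for every $f\in V$, this is an
inner product on $V$. Denote its norm by $\|\cdot\|$.
Proposition~\ref{prop:ls}, with the generators $1$, $-1$, and
$\phi_\gamma$ ($\gamma\in A$), gives
\[
-\ln p=k+r,\qquad k=\alpha+\sum_{\gamma\in A}\lambda_\gamma\phi_\gamma,
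\]
with $\alpha\in\rR$ and $\lambda_\gamma\ge0$. For the bounded function
$q:=wr$, extended by zero off $S_{ME}$, it also gives
\begin{gather}
\eE_p[q]=0,\qquad \eE_p[q\phi_\gamma]\le0\quad(\gamma\in A),
\label{eq:normal}\\
-\eE_p[q\ln p]=\langle r,k+r\rangle=\|r\|^2\ge\eE_p[q^2],
\label{eq:gain}
\end{gather}
where the last inequality holds because $w^2\le w$.

{\em The residual is zero.} Take $\theta\in(0,1)$ with
$\epsilon:=\theta\|q\|_\infty<1$, and put $p_\theta:=p(1+\theta q)$. By
\eqref{eq:normal}, $p_\theta$ is a pdf on $S_{ME}$ that meets the
constraints in $A$. For $\gamma\notin A$ we have
$\eE_p[\phi_\gamma]<u_\gamma$, so
\[
\eE_{p_\theta}[\phi_\gamma]\le(1+\epsilon)\eE_p[\phi_\gamma^+]
-(1-\epsilon)\eE_p[\phi_\gamma^-]<u_\gamma
\]
for small $\theta$, even if $\eE_p[\phi_\gamma^-]=\infty$. As $\Gamma$
is finite, we can fix $\theta$ with $p_\theta\in\Om$. From
$\ln(1+\theta q)\le\theta q$, \eqref{eq:normal}, and \eqref{eq:gain},
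\begin{align*}
h(p_\theta)&\ge-\eE_p[(1+\theta q)(\ln p+\theta q)]\\
&=h(p)-\theta\,\eE_p[q\ln p]-\theta^2\,\eE_p[q^2]\\
&\ge h(p)+\theta(1-\theta)\|r\|^2 .
\end{align*}
Here $h(p_\theta)$ exists because the first line comes from an
integrable lower bound on $\eta(p_\theta)$. Maximality of $p$ forces
$r=0$, that is, $p=e^{-k}$ on $S_{ME}$.

Setting $\lambda_\gamma:=0$ for $\gamma\notin A$ gives \eqref{eq:form}
and \eqref{eq:slack}. The formula for $\alpha$ is the identity
$\int p=1$, and \eqref{eq:value} is the identity $h(p)=\eE_p[k]$.

{\em The support.} Let $\pi\in\Om$ have $h(\pi)>-\infty$. Then $h(\pi)$
is finite, since it is at most $h(p)$. For $0<t<1$,
\[
\eta((1-t)p+t\pi)\ge(1-t)\eta(p)+t\eta(\pi)
+\eta(t)\,\pi\mathbf{1}_{\{p=0\}} .
\]
This is concavity where $p>0$ and an identity where $p=0$. The mixture
lies in $\Om$, so the left side has integral at most $h(p)$.
Integrating and dividing by $t$, we get
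\[
\ln(1/t)\,\eE_\pi[\mathbf{1}_{S\setminus S_{ME}}]\le h(p)-h(\pi).
\]
Since $t$ can be arbitrarily small, the expectation is zero. \done

\subsubsection{Proof of Theorem~\ref{thm:conv}}
Put $k:=\alpha+\sum_\gamma\lambda_\gamma\phi_\gamma$. By hypothesis,
$h(p)=\eE_p[k]=\alpha+\sum_\gamma\lambda_\gamma u_\gamma$, which is
finite. Any $\pi\in\Om$ with $h(\pi)>-\infty$ is supported in $T$.
Integrating \eqref{eq:gibbs} over $T$ with $a=\pi$ and $s=k$ gives
$h(\pi)\le\eE_\pi[k]\le h(p)$. Uniqueness follows from
Proposition~\ref{prop:mid}. \done

\section{Proof of the existence results}\label{app:exist}
\setcounter{subsubsection}{0}

\subsubsection{Proof of Theorem~\ref{thm:exist}}
For $\beta>0$ and $\pi\in F$, \eqref{eq:gibbs} shows that
\[
G_\beta(\pi):=\beta\psi\pi+e^{-\beta\psi}-\eta(\pi)\ge0
\quad\text{on }S.
\]
The first two terms are integrable over $S$. Thus $h(\pi)$ exists and
is at most $u+Z_1$, and $H:=h(F)$ is finite.

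Choose $\pi_n\in F$ with $h(\pi_n)\ge H-4^{-n}$. The midpoint of
$\pi_n$ and $\pi_{n+1}$ lies in $F$, so \eqref{eq:mid} gives
$\|\pi_{n+1}-\pi_n\|_1\le4\cdot2^{-n}$. Hence
$\sum_n|\pi_{n+1}-\pi_n|$ is integrable, and $\pi_n$ converges a.e.\
and in $\Lone$ to some $p\in F$. By Fatou's lemma,
\begin{align*}
\beta L+Z_\beta-h(p)&\le\int_S G_\beta(p)
\le\liminf_{n}\int_S G_\beta(\pi_n)\\
&\le\beta u+Z_\beta-H .
\end{align*}
So $h(p)\ge H-\beta(u-L)$ for every $\beta>0$, and therefore $h(p)=H$.
Uniqueness follows from Proposition~\ref{prop:mid}. \done

\subsubsection{Proof of Corollary~\ref{cor:main}}
If $\pi_n\in\Om$ and $\pi_n\to\pi$ in $\Lone$, then $\pi$ is a pdf
supported in $S$. Fatou's lemma, applied to $(\phi_\gamma-L)\pi_n$
along an a.e.\ convergent subsequence, gives
$\eE_\pi[\phi_\gamma]\le u_\gamma$. Thus $\Om$ is closed. It contains
the uniform pdf on any subset of $C$ of finite nonzero volume, and this
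pdf has finite entropy. Apply Theorem~\ref{thm:exist}, with
$\psi=\phi_{\gamma_0}$ or with $\psi=0$ as in Remark~\ref{rem:both},
and then Theorem~\ref{thm:char}. \done

\section{Proof of Theorem~\ref{thm:well}}\label{app:well}

Choose $\rho>M$ such that $\phi\ge\phi(\mathbf{0})+1$ on the sphere of
radius $\rho$. For $\|\bx\|\ge\rho$, convexity along the ray through
$\bx$ gives $\psi(\bx)\ge\phi(\bx)\ge\phi(\mathbf{0})+\|\bx\|/\rho$.
Inside the sphere $\psi$ is bounded below, because $\phi$ is
continuous. Hence $\psi(\bx)\ge\|\bx\|/\rho-c$ on $\rR^d$ for some
constant $c$, and $\psi$ is stable. For the entropy bound, integrate
\eqref{eq:gibbs} with $a=\pi$ and $s=\psi+\ln\int e^{-\psi}$. \done

\begin{thebibliography}{9}

\bibitem{IM}
P.~Ishwar and P.~Moulin, ``On the existence and characterization of the
maxent distribution under general moment inequality constraints,''
\emph{IEEE Trans. Inform. Theory}, vol.~51, no.~9, Sep. 2005,
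arXiv:cs/0506013.

\bibitem{topsoe}
F.~Tops{\o}e, ``Information theoretical optimization techniques,''
\emph{Kybernetika}, vol.~15, no.~1, 1979.

\bibitem{cs75}
I.~Csisz\'ar, ``$I$--divergence geometry of probability distributions
and minimization problems,'' \emph{Ann. Probab.}, vol.~3,
pp.~146--158, 1975.

\bibitem{cs84}
I.~Csisz\'ar, ``Sanov property, generalized $I$--projection and a
conditional limit theorem,'' \emph{Ann. Probab.}, vol.~12,
pp.~768--793, 1984.

\bibitem{CM}
I.~Csisz\'ar and F.~Mat\'u\v{s}, ``Generalized minimizers of convex
integral functionals, Bregman distance, Pythagorean identities,''
\emph{Kybernetika}, vol.~48, pp.~637--689, 2012.

\bibitem{tabri}
R.~V. Tabri, ``The information projection in moment inequality models:
Existence, dual representation, and approximation,'' arXiv:2107.07140.

\bibitem{dymetman}
M.~Dymetman, ``Exponential families from a single KL identity,''
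arXiv:2604.28036, 2026.

\bibitem{strimmer}
K.~Strimmer, ``From physics to statistics: A simple route to
exponential families via maximum entropy,'' arXiv:2604.22752, 2026.

\bibitem{dax}
A.~Dax, ``An elementary proof of Farkas' lemma,'' \emph{SIAM Rev.},
vol.~39, pp.~503--507, 1997.

\end{thebibliography}
\end{document}
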